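\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{expl}[prop]{Example}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\newcommand{\bR}{\mathbb{R}}\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}\newcommand{\bO}{\mathbb{O}}
\newcommand{\bF}{\mathbb{F}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\bW}{\mathbb{W}}\newcommand{\bS}{\mathbb{S}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}\newcommand{\fs}{\mathfrak{s}}
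\newcommand{\fv}{\mathfrak{v}}\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\fso}{\mathfrak{so}}
\newcommand{\D}{\nabla}\newcommand{\ve}{\varepsilon}
\newcommand{\Rho}{\mathsf{P}}\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{im}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title{The Metrisability and Mobility of\\ Projective Parabolic Geometries with Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frost showed that the metrics compatible with a torsion-free projective parabolic geometry are governed by a first BGG equation, whose non-degenerate normal solutions are the Einstein metrics. We remove the assumption on the torsion. We then find the sharp upper bound for the dimension of the solution space of a non-flat geometry, for each real form in Frost's classification and separately for zero and non-zero torsion. (Conformal structures and projective surfaces, where the bound is known, are omitted.) For instance, the bound for geometries modelled on the Cayley plane is $16$, against $27$ for the flat model. Degenerate solutions are allowed throughout, and the projective case proves a conjecture of Contatto.
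\end{abstract}

\section{Introduction}

The metrics with prescribed unparameterised geodesics are the non-degenerate solutions of a linear differential equation of finite type. The dimension of its solution space is called the \emph{mobility}. Already for surfaces, Koenigs found that the mobility has a gap: it is six for the flat structure and at most four for any other; see \cite{BDE}.

Frost \cite{F} placed this equation and its K\"ahler and quaternion-K\"ahler analogues in the common setting of \emph{projective parabolic geometries}. Each such geometry comes with a representation $\bW$, which is a Jordan algebra, and two integers $(r,n)$ with $\dim M=rn$. The case $n=1$ is conformal geometry. For $n\geq2$ the flat models are $\bR\bP^n$, $\bC\bP^n$, $\bH\bP^n$ and $\bO\bP^2$, with $r=1,2,4,8$, together with split forms of the last three. Frost's metrisability theorem says that the non-degenerate solutions of the first BGG equation of $\bW$ are the compatible metrics, and that the normal ones among them are the Einstein metrics. The mobility is at most $\dim\bW$.

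The theorem is proved under the standing assumption that the torsion vanishes \cite[\S7.4]{F}. As Frost points out, this forces the two exceptional geometries to be flat. Moreover, the bound $\dim\bW$ takes no account of curvature. Our objectives are therefore:
\begin{enumerate}
\item to extend the metrisability theorem to arbitrary torsion; and
\item to replace $\dim\bW$ by the best possible bound for non-flat geometries.
\end{enumerate}
The first is straightforward once the Einstein condition is suitably interpreted. We call a metric \emph{compatible} if it has the algebraic type prescribed by $\bW$ (for instance, is hermitian) and is parallel for a Weyl connection.

\begin{thmA}
For a projective parabolic geometry with $n\geq2$ and arbitrary torsion, the non-degenerate solutions of the first BGG equation of $\bW$ correspond to the compatible metrics $g$. Such a solution is normal if and only if the Ricci tensor of the Weyl connection preserving $g$ is a constant multiple of $g$. If the torsion is non-zero, this does not imply that $g$ is Einstein.
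\end{thmA}

The second objective is met by our main result.

\begin{thmB}
Consider a projective parabolic geometry with $n\geq2$ on a connected manifold of dimension at least three. If it is not locally flat, then its mobility is at most the entry of Table~\ref{tbl} determined by its flat model and its torsion $T$. Moreover:
\begin{enumerate}
\item every entry is attained;
\item the entries of the last column are attained by geometries with a compatible metric, which can be taken positive definite for $\bC\bP^n$, $\bH\bP^n$ and $\bO\bP^2$; and
\item except when $(r,n)=(2,2)$ and $T\not\equiv0$, each entry is attained by a geometry all of whose solutions are normal.
\end{enumerate}
\end{thmB}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|}\hline
Geometry & $r$ & $\dim\bW$ & $T\equiv0$ & $T\not\equiv0$\\ \hline
Projective ($n\geq3$) & 1 & $\frac12(n+1)(n+2)$ & $\frac12n(n-1)$ & --\\
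C-projective & 2 & $(n+1)^2$ & $n^2-2n+2$ & $n^2$ \ ($8$ if $n=2$)\\
Para-c-projective & 2 & $(n+1)^2$ & $n^2-1$ & $n^2+n$ \ ($8$ if $n=2$)\\
Quaternionic & 4 & $(n+1)(2n+1)$ & $2n^2-5n+5$ & $2n^2-n+2$\\
Grassmannian & 4 & $(n+1)(2n+1)$ & $2n^2-3n+4$ & $2n^2+n+1$\\
Cayley plane ($n=2$) & 8 & $27$ & -- & $16$\\
Split Cayley plane ($n=2$) & 8 & $27$ & -- & $21$\\ \hline
\end{tabular}
\caption{The last two columns give the largest mobility of a non-flat geometry. A dash means that no such geometry exists.}
\label{tbl}
\end{table}

Let us compare this with earlier work. The first sentence of Theorem~A is a case of the linearisation principle of Calderbank, Slov\'ak and Sou\v cek \cite{CSS}; see also \cite{CEMN}. The second adapts the torsion-free arguments of \cite{CGM,F}.

Results in the direction of Theorem~B are known for several torsion-free geometries. Gregorovi\v c and \v Silhan \cite{GS} settled the conformal case, and raised the problem for other first BGG operators. Matveev and Rosemann \cite{MR} obtained the bound $n^2-2n+2$ for c-projective structures which admit a K\"ahler metric. Moy \cite{Moy} has recently treated torsion-free grassmannian structures, so we claim no novelty for that entry. For metrisable projective structures a bound smaller than ours is known; see \cite{E} and its references. Following the three-dimensional results of \cite{DE}, Contatto \cite{C} found projective structures of mobility $\frac12n(n-1)$ whose solutions are all degenerate. He conjectured that this is the maximum for such structures, and proved it when the solutions have a common kernel; see also \cite{E}. Corollary~\ref{cor:contatto} removes that hypothesis. We know of no earlier source for the remaining entries, which include the whole of the last column.

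Our strategy comes from the work of Kruglikov and The \cite{KT} on infinitesimal symmetries, which was carried over to non-split real forms in \cite{KMT,KWZ}. From them we take three ideas: working at regular points, degenerating the curvature to an extremal one, and building models by deforming a Lie bracket. The additional difficulty is that the curvature need not annihilate a solution of the metric equation. It does so only modulo the image of a differential, and Proposition~\ref{prop:key} removes this ambiguity for extremal curvatures. That proposition fails for torsion in dimension four, where we construct an almost K\"ahler metric of mobility eight.

\paragraph{Overview.} Section~\ref{s:back} contains background material. Section~\ref{s:met} treats the metric equation in the presence of torsion. Section~\ref{s:alg} solves the resulting algebraic problem, and Section~\ref{s:mob} completes the proofs of the theorems.

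\paragraph{Notation.} All objects are smooth and $M$ is connected. We assume that $n\geq2$ and, except in Proposition~\ref{prop:A}, that $rn\geq3$. As in \cite{F}, we write $\partial$ for the Lie algebra boundary map, $\partial^*$ for the differential, and $\circledcirc$ for the Cartan product.

\section{Background from parabolic geometry}\label{s:back}

We recall the flat models in Subsection~\ref{ss:flat} and the curvature in Subsection~\ref{ss:curv}. General references are \cite{CS} and \cite[Chs.~3 and 7]{F}. All Cartan connections are normal.

\subsection{The flat models}\label{ss:flat}

Let $G/P$ be the flat model. Write $\fg=\fm\oplus\fp^0\oplus\fm^*$, where $\fm\cong\fg/\fp$ and $\fp^0$ is the Levi factor of $\fp$. By \cite[\S7.2]{F},
\[
\bW=\bW^0\oplus\bW^1\oplus\bW^2=(L^*\otimes B)\oplus(L^*\otimes\fm)\oplus L^*,
\]
where $B\leq S^2\fm$ is absolutely irreducible and $L=(\Lambda^{rn}\fm)^{2/r(n+1)}$. Elements $X\in\fm$ and $\alpha\in\fm^*$ act by
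\begin{equation}\label{eq:act}
X\cdot(h,Z,\lambda)=-(X\odot Z,\lambda X,0),\qquad
\alpha\cdot(h,Z,\lambda)=-(0,h(\alpha),\alpha(Z)),
\end{equation}
where $\odot:S^2\fm\to B$ is equivariant and non-zero. In particular $[X,\alpha]\cdot h=X\odot h(\alpha)$. We suppress factors of $L$ in algebraic statements, and use the same symbol for a representation and its associated bundle.

We now list the real forms of \cite[\S7.3]{F}, giving $\odot$ up to an irrelevant factor. Let $\fa\oplus\fn$ be the solvable part of an Iwasawa decomposition of $\fp^0$, with $\fa$ containing the split part of the centre. In matrix terms, $\fa$ is real diagonal and $\fn$ is strictly upper triangular. In each case the $\fn$-invariant elements of $B$ form a line $\langle b\rangle$, and we put $U:=b(\fm^*)\leq\fm$. We write $N$ for the matrix whose only non-zero entry is a one in the top right corner.

\paragraph{Division algebras.} Let $\bF$ be $\bR$, $\bC$, $\bH$ or (for $n=2$) $\bO$, so that $r=\dim\bF$. Then $\fm=\bF^n$, and $B$ is the space of hermitian matrices, of dimension $\beta_n:=n+\frac12rn(n-1)$. We have $X\odot Z=XZ^*+ZX^*$, $b=e_1e_1^*$ and $U=e_1\bF$. The semisimple part of $\fp^0$ is $\fsl(n,\bR)$, $\fsl(n,\bC)$, $\fsl(n,\bH)\oplus\mathfrak{sp}(1)$ or $\fso(9,1)$.

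\paragraph{Split type $\mathrm A_{2n+1}$ (para-c-projective).} Here $\fm=E\oplus F$, where $E,F$ have dimension $n$, with bases $e_i,f_i$ and dual bases $\ve^i,\varphi^i$. Write $X=X'+X''$ accordingly. Then $B=E\otimes F$ and
\begin{equation}\label{eq:para}
X\odot Z=X'\otimes Z''+Z'\otimes X'',
\end{equation}
with $b=e_1\otimes f_1$ and $U=\langle e_1,f_1\rangle$.

\paragraph{Split type $\mathrm D_{2n+2}$ (grassmannian).} Here $\fm=E\otimes H$, where $E,H$ have dimensions $2n,2$, with bases $e_i,q_a$ and dual bases $\ve^i,\eta^a$. Trivialising $\Lambda^2H$, we have $B=\Lambda^2E$ and $(u\otimes q)\odot(u'\otimes q')=(q\wedge q')\,u\wedge u'$, with $b=e_1\wedge e_2$ and $U=\langle e_1,e_2\rangle\otimes H$.

\paragraph{Split type $\mathrm E_7$ (split Cayley plane).} Here $B$ is the standard representation of $\fso(5,5)$, and $\fm$ is the half-spin representation whose weights $\frac12(\pm1,\dots,\pm1)$ have an even number of minus signs. The vector $b$ has weight $(1,0,0,0,0)$, so all weights of $U$ have first coordinate $+\frac12$.

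\medskip
By Kostant's Hodge theory \cite{K}, $\ker\partial\cap\im\partial^*=0$ in $\Lambda^\bullet\fm^*\otimes\bW$. On $\fm^*\otimes\bW^1$, the differential is, up to sign,
\[
\delta:\fm^*\otimes\bW^1\to\Lambda^2\fm^*\otimes\bW^0,\qquad(\delta Q)_{X,Y}=X\odot Q_Y-Y\odot Q_X.
\]
For $n\geq2$ the highest weight of $\bW$ vanishes on the crossed nodes, so the first homology lies in $\fm^*\otimes\bW^0$. Hence
\begin{equation}\label{eq:ker}
\ker\delta=\{\lambda\,\id\mid\lambda\in L^*\}.
\end{equation}

\subsection{Harmonic curvature}\label{ss:curv}

Let $\D$ be a Weyl connection with curvature $R$. Its normalised Ricci tensor is $\Rho=-\square^{-1}\partial R$, where $\partial R$ is the Ricci tensor and $\square$ is Kostant's laplacian. The Cartan curvature splits into the torsion $T$ of $\D$, the Weyl curvature
\[
W_{X,Y}=R_{X,Y}+[X,\Rho_Y]-[Y,\Rho_X],
\]
and the Cotton--York tensor $C$. The geometry is locally flat if and only if all three vanish. Otherwise, the first of $T,W,C$ which is not identically zero is \emph{harmonic}, that is, annihilated by $\partial$ and $\partial^*$. Conversely, every $P^0$-connection with harmonic torsion is a Weyl connection of a normal Cartan connection.

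The harmonic components are given by Kostant's theorem; see \cite[\S\S4.2.4, 5.3.3, 6.2.3, 7.4.1]{F}, and \cite{CEMN} for $(r,n)=(2,2)$. After complexification they are as follows, where $\circ$ denotes the trace-free part.
\begin{itemize}
\item For $r=1$: $W\in\Lambda^2\fm^*\circledcirc\fsl(\fm)$.
\item For $r=2$: $T\in\Lambda^2E^*\otimes F$; $W\in(E^*\otimes F^*)\circledcirc\fsl(E)$; and $W\in\Lambda^2E^*\circledcirc\fsl(E)$, which for $n=2$ is replaced by $C\in\Lambda^2E^*\otimes E^*$. There are three more components with $E$ and $F$ exchanged.
\item For $r=4$: $T\in(\Lambda^2E^*\otimes E)_\circ\otimes S^3H$ and $W\in(S^3E^*\otimes E)_\circ$.
\item For $r=8$: $T\in\Lambda^2\fm^*\circledcirc\fm$.
\end{itemize}

\section{Metrisability in the presence of torsion}\label{s:met}

We interpret non-degenerate solutions in Subsection~\ref{ss:ein}. In Subsection~\ref{ss:reg} we reduce the estimation of the mobility to a problem at a single point.

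\subsection{Linear metrics and the Einstein condition}\label{ss:ein}

The tractor connection of $\bW$ is $\D^\bW_Xs=X\cdot s+\D_Xs+\Rho_X\cdot s$, that is,
\begin{equation}\label{eq:tractor}
\D^\bW_X(h,Z,\lambda)=\big(\D_Xh-X\odot Z,\ \D_XZ-\lambda X-h(\Rho_X),\ \D_X\lambda-\Rho_X(Z)\big).
\end{equation}
A section $h$ of $\bW^0$ solves the first BGG equation, and is called a \emph{linear metric}, if
\begin{equation}\label{eq:metric}
\D_Xh=X\odot Z
\end{equation}
for some section $Z$ of $\bW^1$, which is then unique. It is \emph{normal} if it is the first component of a $\D^\bW$-parallel section.

By \cite{HSSS}, which makes no assumption on the torsion, the splitting operator identifies the linear metrics with the parallel sections of some linear connection on the tractor bundle. Here the splitting operator is $h\mapsto(h,Z,\lambda)$, with $rn\lambda=\operatorname{tr}(\D Z-h\circ\Rho)$. Thus
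\begin{equation}\label{eq:finite}
\text{if $h$, $Z$ and $\D Z$ vanish at one point, then $h\equiv0$.}
\end{equation}

\begin{prop}\label{prop:A}
The map $h\mapsto g=|\det h|^{-1/r}h^{-1}$ is a bijection from the non-degenerate linear metrics to the non-degenerate sections of $B^*$ which are parallel for a Weyl connection. Moreover, $h$ is normal if and only if the Ricci tensor of this connection is a constant multiple of $g$.
\end{prop}

\begin{proof}
Replacing $\D_X$ by $\D_X+[X,\gamma]$ changes $Z$ into $Z+h(\gamma)$. So a non-degenerate $h$ solves \eqref{eq:metric} if and only if it is parallel for a (unique) Weyl connection $\D$. Since $h=|\det g|^{1/r(n+1)}g^{-1}$, this is equivalent to $\D g=0$.

With respect to this connection, \eqref{eq:tractor} shows that $h$ is normal if and only if $h(\Rho_X)=-\lambda X$ for a parallel section $\lambda$ of $L^*$. Such sections are the constant multiples of $|\det h|^{-1/r}$, so the condition is that $\Rho$ be a constant multiple of $g$. Finally, $\square$ is invertible on $\fm^*\otimes\fm^*$ and acts by a scalar on $B^*$, by \cite{K}. We may therefore replace $\Rho$ by $\partial R=-\square\Rho$.
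\end{proof}

This proves Theorem~A apart from its last sentence, for which see Example~\ref{ex:nil}.

\subsection{Integrability and regular points}\label{ss:reg}

\begin{lem}
Every linear metric satisfies
\begin{align}
R_{X,Y}\cdot h&=T_{X,Y}\odot Z+Y\odot\D_XZ-X\odot\D_YZ,\label{eq:ricci}\\
W\cdot h-T\odot Z&=-\delta(\D Z-h\circ\Rho).\label{eq:int}
\end{align}
In particular, if $h\not\equiv0$ and $h,Z$ vanish at $x$, then $\D Z=\lambda\,\id$ at $x$ with $\lambda\neq0$.
\end{lem}

\begin{proof}
Expanding $R_{X,Y}\cdot h=\D_X(Y\odot Z)-\D_Y(X\odot Z)-[X,Y]\odot Z$ gives \eqref{eq:ricci}. Adding $([X,\Rho_Y]-[Y,\Rho_X])\cdot h=\delta(h\circ\Rho)_{X,Y}$ gives \eqref{eq:int}. The last claim follows from \eqref{eq:int}, \eqref{eq:ker} and \eqref{eq:finite}.
\end{proof}

Fix a Weyl connection, and let $\mathcal S$ be the space of linear metrics. For $x\in M$ put
\[
\fs^0=\{h(x)\mid h\in\mathcal S\},\qquad\fs^1=\{Z(x)\mid h\in\mathcal S,\ h(x)=0\}.
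\]
Call $x$ \emph{regular} if the maps $h\mapsto h(y)$ and $h\mapsto(h(y),Z(y))$ on $\mathcal S$ have constant rank for $y$ near $x$. Ranks are lower semicontinuous and bounded, so the regular points form a dense open set.

\begin{lem}\label{lem:reg}
At a regular point we have $\fm\odot\fs^1\subseteq\fs^0$. If moreover $\fs^1\neq\bW^1$, then $\dim\mathcal S=\dim\fs^0+\dim\fs^1$.
\end{lem}

\begin{proof}
Near $x$, the values of $h$ and of $(h,Z)$, for $h\in\mathcal S$, form smooth subbundles. If a section of a subbundle vanishes at $x$, then its derivatives at $x$ lie in that subbundle. Applied to $h$, this gives the first claim by \eqref{eq:metric}.

If the dimension formula fails, then some $h\not\equiv0$ has $h(x)=0$ and $Z(x)=0$. The derivative of $(h,Z)$ at $x$ along $X$ is then $(0,\lambda X)$ with $\lambda\neq0$. Hence $\lambda X\in\fs^1$ for all $X$, so $\fs^1=\bW^1$.
\end{proof}

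\section{Algebraic structure of the integrability condition}\label{s:alg}

Throughout this section, $\kappa$ is a non-zero harmonic element of $\Lambda^2\fm^*\otimes\fm$ (a \emph{torsion}) or of $\Lambda^2\fm^*\otimes\fp^0$ (a \emph{Weyl curvature}). \emph{Torsions are excluded when $(r,n)=(2,2)$.} We reduce to extremal $\kappa$ in Subsection~\ref{ss:ext}, classify these in Subsection~\ref{ss:class}, and count dimensions in Subsection~\ref{ss:count}.

\subsection{Extremal curvatures}\label{ss:ext}

Equation \eqref{eq:int} and Lemma~\ref{lem:reg} suggest the following.

\begin{defn}
For a torsion $\kappa$, put
\[
\bS^0(\kappa)=\bW^0,\qquad\bS^1(\kappa)=\{Z\in\bW^1\mid\kappa\cdot Z\in\im\delta\}.
\]
For a Weyl curvature $\kappa$, put
\[
\bS^0(\kappa)=\{h\in\bW^0\mid\kappa\cdot h\in\im\delta\},\qquad
\bS^1(\kappa)=\{Z\in\bW^1\mid\fm\odot Z\subseteq\bS^0(\kappa)\}.
\]
In both cases let $\bS(\kappa)=\bS^0(\kappa)\oplus\bS^1(\kappa)$. We call $\kappa$ \emph{extremal} if it is an $\fa$-weight vector annihilated by $\fn$.
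\end{defn}

\begin{lem}\label{lem:degen}
Each of $\dim\bS(\kappa)$ and $\dim\bS^1(\kappa)$ attains its maximum over all torsions at an extremal torsion. The same holds for Weyl curvatures.
\end{lem}

\begin{proof}
Both $\bS^0(\kappa)$ and $\bS^1(\kappa)$ are kernels of linear maps which depend linearly on $\kappa$. So the lines $[\kappa]$ at which the maximum is attained form a non-empty closed subset $\mathcal C$ of a real projective space, invariant under $\exp\fp^0$.

Choose a basis $\xi_1,\dots,\xi_k$ of $\fa\oplus\fn$ which consists of restricted root vectors in order of decreasing height, followed by a basis of $\fa$. Each $\xi_j$ acts with real eigenvalues, and $\xi_1,\dots,\xi_j$ span an ideal. Suppose that $[\kappa]\in\mathcal C$ is preserved by $\xi_1,\dots,\xi_{j-1}$. Then so is $\exp(t\xi_j)[\kappa]$ for all $t$. By the Jordan normal form of $\xi_j$, this curve converges as $t\to\infty$ to a point of $\mathcal C$ which is also preserved by $\xi_j$. The result follows by induction.
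\end{proof}

\subsection{Classification}\label{ss:class}

The $\fn$-invariant vectors of an irreducible real representation form its highest restricted weight space. We list these spaces for the components in Subsection~\ref{ss:curv}. Different components of the same geometry visibly have different weights, so the list contains every extremal $\kappa$.

\paragraph{Division algebras.} An extremal torsion has the form $\kappa_{X,Y}=e_1\tau(X,Y)$, and an extremal Weyl curvature has the form $\kappa_{X,Y}=\tau(X,Y)N$, where $\tau$ is one of the following $\bF$-valued $2$-forms. Let $V\leq\bF$ be the real span of the values of $\tau$, and put $\mu(X,Y)=x_{n-1}y_n-x_ny_{n-1}$.
\begin{itemize}
\item For $\bR$, the Weyl curvatures have $\tau=c\mu$ with $c\in\bR^\times$, so $\dim V=1$.

\item For $\bC$, with $c\in\bC^\times$, the torsions have $\tau=c\bar\mu$ and $\dim V=2$. The Weyl curvatures have either $\tau=c\Im(\bar x_ny_n)$ and $\dim V=1$, or (for $n\geq3$) $\tau=c\mu$ and $\dim V=2$.

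\item For $\bH$, split $E=E_1\oplus\dots\oplus E_n$ into its two-dimensional $\fa$-weight spaces. The highest weight spaces are $\Lambda^2E_n^*\otimes E_1\otimes S^3H$ and $S^3E_n^*\otimes E_1$. In real terms, $\tau=\psi(\Im\bar x_ny_n)$ for a torsion and $\tau=\psi(\Im x_n\bar y_n)$ for a Weyl curvature, where $\psi:\Im\bH\to\bH$ is real linear and
\[
\psi(\mathbf i)\mathbf i+\psi(\mathbf j)\mathbf j+\psi(\mathbf k)\mathbf k=0.
\]
Indeed, this equivariant equation cuts out the eight-dimensional summand of $\operatorname{Hom}(\Im\bH,\bH)$. A rank one map $\psi=\langle p,\cdot\rangle u$ would give $up\neq0$ on the left. So $\dim V\geq2$, with equality for $\psi(\mathbf i)=\mathbf i$, $\psi(\mathbf j)=-\mathbf j$, $\psi(\mathbf k)=0$.

\item For $\bO$, the highest weight spaces of $\Lambda^2\fm^*$ and $\fm$ are the $\fso(8)$-representations $\Lambda^2(\fm/U)^*\cong\fso(8)\cong\Lambda^2U$ and $U$. The extremal torsions are the non-zero elements of their Cartan product. This is the common kernel of the wedge product and the contraction on $\Lambda^2U\otimes U$. If $\omega\otimes u$ lies in that kernel, then $|u|^2\omega=\iota_u(u\wedge\omega)+u\wedge\iota_u\omega=0$. So $\dim V\geq2$, with equality for
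\[
(u_1\wedge u_3-u_2\wedge u_4)\otimes u_1-(u_1\wedge u_4+u_2\wedge u_3)\otimes u_2,
\]
where $u_1,\dots,u_4\in U$ are orthonormal.
\end{itemize}

In the split types, the extremal elements are the multiples of the highest weight vectors.

\paragraph{Split type $\mathrm A_{2n+1}$.} Up to exchanging $E$ and $F$, the torsion is $\ve^{n-1}\wedge\ve^n\otimes f_1$. The Weyl curvatures are $\ve^n\wedge\varphi^n\otimes N$ and (for $n\geq3$) $\ve^{n-1}\wedge\ve^n\otimes N$, where $N\in\fsl(E)$.

\paragraph{Split type $\mathrm D_{2n+2}$.} The torsion is $(\ve^{2n-1}\otimes\eta^2)\wedge(\ve^{2n}\otimes\eta^2)\otimes(e_1\otimes q_1)$. The Weyl curvature is $(\ve^{2n}\otimes\eta^1)\wedge(\ve^{2n}\otimes\eta^2)\otimes N$, where $N\in\fsl(E)$.

\paragraph{Split type $\mathrm E_7$.} The torsion is $\alpha_1\wedge\alpha_2\otimes v$, where $\alpha_1,\alpha_2\in\fm^*$ and $v\in\fm$ have weights $\frac12(1,1,1,1,-1)$, $\frac12(1,1,1,-1,1)$ and $\frac12(1,1,1,1,1)$.

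\medskip
Let $\Omega$ be the space of $\fn$-invariant $\omega\in\Lambda^2\fm^*$ with $\omega(U,\cdot)=0$. The following can be read off from the list. It is here that torsions with $(r,n)=(2,2)$ must be excluded.

\begin{lem}\label{lem:shape}
An extremal torsion lies in $\Omega\otimes U$. An extremal Weyl curvature lies in $\Omega\otimes\fn$, and its values commute. \qed
\end{lem}

\subsection{The dimension count}\label{ss:count}

The following is the key step. Its proof is the same for all types.

\begin{prop}\label{prop:key}
Let $\kappa$ be extremal. Let $s\in\bW^1$ if $\kappa$ is a torsion, and $s\in\bW^0$ if $\kappa$ is a Weyl curvature. If $\kappa\cdot s\in\im\delta$, then $\kappa\cdot s=0$.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the space of all such elements $\kappa\cdot s$ which lie in $\im\delta$. It is $\fn$-invariant, because $\fn\cdot\kappa=0$ and $\delta$ is equivariant. By Lemma~\ref{lem:shape} it is contained in $\Omega\otimes\bW^0$.

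Suppose that $\mathcal N\neq0$. By Engel's theorem it contains a non-zero element annihilated by $\fn$. As $\fn$ acts trivially on $\Omega$, this element is $\omega\otimes b$ for some $\omega\in\Omega$. By \eqref{eq:act}, its boundary is, up to sign, the map $X\mapsto b(\omega(\cdot,X))$. The covector $\omega(\cdot,X)$ annihilates $U=\im b$, so it lies in the kernel of the symmetric form $b$. Thus $\omega\otimes b\in\ker\partial\cap\im\partial^*=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:count}
\leavevmode
\begin{enumerate}
\item The maxima of $\dim\bS(\kappa)$ over Weyl curvatures and over torsions are given by the columns $T\equiv0$ and $T\not\equiv0$ of Table~\ref{tbl} respectively.
\item We always have $\bS^1(\kappa)\neq\bW^1$. For Weyl curvatures over a division algebra, $\bS^1(\kappa)=0$.
\item If $\kappa$ is extremal, then its values annihilate $\bS(\kappa)$.
\end{enumerate}
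\end{prop}

\begin{proof}
By Lemma~\ref{lem:degen} we may assume that $\kappa$ is extremal. By Proposition~\ref{prop:key}, we then have $\bS^1=\{Z\mid\kappa\odot Z=0\}$ for a torsion, and $\bS^0=\{h\mid\kappa\cdot h=0\}$ for a Weyl curvature. All three claims follow from the descriptions below.

\emph{Division algebras.} For a torsion and $c\in V$, the matrix $(e_1c)\odot Z$ has $(1,1)$-entry $2\Re(c\bar z_1)$ and $(1,j)$-entry $c\bar z_j$ for $j\geq2$. It vanishes outside the first row and column. Hence $\bS^1=e_1V^\perp$, and
\[
\dim\bS=\beta_n+r-\dim V.
\]
The least value of $\dim V$ is two in each case. This gives $n^2$, $2n^2-n+2$ and $16$.

For a Weyl curvature, $(cN)\cdot h=cNh+h(cN)^*$. So $\bS^0$ is defined by $h_{nj}=0$ for $j\geq2$ and $\Re(ch_{n1})=0$ for $c\in V$. The matrix $(e_nx)\odot Z$ has $(n,n)$-entry $2\Re(x\bar z_n)$ and $(n,j)$-entry $x\bar z_j$ for $j<n$. It lies in $\bS^0$ for all $x\in\bF$ only if $Z=0$. Hence $\bS^1=0$, and
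\[
\dim\bS=\beta_{n-1}+r-\dim V.
\]
The least values of $\dim V$ for $\bR,\bC,\bH$ are $1,1,2$. This gives $\frac12n(n-1)$, $n^2-2n+2$ and $2n^2-5n+5$.

\emph{Split type $\mathrm A_{2n+1}$.} For the torsion, $f_1\odot Z=Z'\otimes f_1$. So $\bS^1=F$ and $\dim\bS=n^2+n$. For both Weyl curvatures, $\bS^0=E_0\otimes F$, where $E_0=\ker\ve^n\leq E$. Then \eqref{eq:para} gives $\bS^1=E_0$, and $\dim\bS=n^2-1$.

\emph{Split type $\mathrm D_{2n+2}$.} Write $Z=z_1\otimes q_1+z_2\otimes q_2$. For the torsion, $\bS^1$ is defined by $e_1\wedge z_2=0$, so $\dim\bS=n(2n-1)+2n+1$. For the Weyl curvature we have
\[
N\cdot(u\wedge z)=e_1\wedge\big(\ve^{2n}(u)z-\ve^{2n}(z)u\big),
\]
so $\bS^0=\Lambda^2(\ker\ve^{2n})\oplus\langle e_1\wedge e_{2n}\rangle$. Taking $u=e_2$ and then $u=e_{2n}$ shows that $E\wedge z\subseteq\bS^0$ if and only if $z\in\langle e_1\rangle$. Hence $\bS^1=e_1\otimes H$ and $\dim\bS=(2n-1)(n-1)+3$.

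\emph{Split type $\mathrm E_7$.} Let $z\in\fm$ be a weight vector. The sum of the weights of $v$ and $z$ is a weight of $B$ only if the weight of $z$ has four minus signs. There are five such weights. The corresponding products $v\odot z$ are permuted by the Weyl group, up to scale, and are not all zero, since $\{X\mid X\odot\fm=0\}$ is a proper submodule of $\fm$. So $\dim\bS^1=16-5$ and $\dim\bS=21$.
\end{proof}

\section{Geometries of submaximal mobility}\label{s:mob}

We prove the bounds in Subsection~\ref{ss:bounds} and their sharpness in Subsection~\ref{ss:models}. The remaining cases, which have $(r,n)=(2,2)$, are treated in Subsection~\ref{ss:four}. Two applications follow in Subsection~\ref{ss:app}.

\subsection{Upper bounds}\label{ss:bounds}

\begin{prop}\label{prop:upper}
The bounds of Theorem~B hold if $T\not\equiv0$ and $(r,n)\neq(2,2)$, and also if $T\equiv0$ and $W\not\equiv0$.
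\end{prop}

\begin{proof}
In the first case, choose a regular point $x$ with $\kappa:=T(x)\neq0$. Applying \eqref{eq:int} to the solutions which vanish at $x$ gives $\fs^1\subseteq\bS^1(\kappa)$, while $\fs^0\subseteq\bS^0(\kappa)$ trivially.

In the second case, choose a regular point $x$ with $\kappa:=W(x)\neq0$. Then \eqref{eq:int} gives $\fs^0\subseteq\bS^0(\kappa)$, and Lemma~\ref{lem:reg} gives $\fs^1\subseteq\bS^1(\kappa)$.

In both cases $\fs^1\neq\bW^1$ by Proposition~\ref{prop:count}(2). So $\dim\mathcal S\leq\dim\bS(\kappa)$ by Lemma~\ref{lem:reg}, and Proposition~\ref{prop:count}(1) applies.
\end{proof}

\subsection{Construction of models}\label{ss:models}

The following construction is essentially that of \cite{KT}.

\begin{prop}\label{prop:model}
For each extremal $\kappa$ of Section~\ref{s:alg}, there is a geometry with curvature $\kappa$ which has at least $\dim\bS(\kappa)$ independent normal solutions.
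\end{prop}

\begin{proof}
Let $\fv$ be the span of the values of $\kappa$. On the subalgebra $\fk=\fm+\fv$ of $\fg$, consider the new bracket $[\cdot,\cdot]-\kappa$, where $\kappa$ is evaluated on the $\fm$-components. It satisfies the Jacobi identity. For a torsion, this is because $\fk=\fm$ and $\kappa(\fv,\cdot)=0$ by Lemma~\ref{lem:shape}. For a Weyl curvature, it is because $\fv\leq\fn$ is abelian, $\fv\cdot\kappa=0$ and $\partial^*\kappa=0$.

Let $K$ be the simply connected Lie group of the new bracket, and let $\omega$ be its Maurer--Cartan form. Choose a simply connected submanifold $M\subseteq K$ on which the $\fm$-component of $\omega$ is a coframe. Regarded as a $\fg$-valued form, $\omega$ satisfies
\[
d\omega(X,Y)+[\omega(X),\omega(Y)]=\kappa(\omega(X),\omega(Y)).
\]
It therefore extends to a Cartan connection on $M\times P$ with curvature $\kappa$, which is normal because $\partial\kappa=0$. The tractor connection on $M\times\bW$ is $d+\omega$. The subspace $\bS(\kappa)$ is preserved by $\fm$ by definition, and is annihilated by $\fv$ by Proposition~\ref{prop:count}(3). So $M\times\bS(\kappa)$ is a parallel subbundle on which the tractor connection is flat.
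\end{proof}

\begin{expl}\label{ex:nil}
For a torsion we may take $M=K$, a two-step nilpotent group. The constant sections of $M\times\bW^0$ are parallel. So every non-degenerate element of $B^*$ defines a left-invariant compatible metric whose linear metric is normal. Over $\bC$, $\bH$ and $\bO$ we may choose it positive definite. It is then not Einstein, since the Ricci tensor of a left-invariant riemannian metric on a non-abelian nilpotent group takes both signs \cite[Thm.~2.4]{Mi}. This completes the proof of Theorem~A.
\end{expl}

\subsection{Special features of dimension four}\label{ss:four}

Now let $(r,n)=(2,2)$. We treat both real forms together by complexifying: the tangent bundle becomes $E\oplus F$, where $E$ and $F$ have rank two and are either both real or mutually conjugate. The product is given by \eqref{eq:para}.

\begin{prop}\label{prop:four}
The bounds of Theorem~B hold for $(r,n)=(2,2)$.
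\end{prop}

\begin{proof}
Suppose first that $T(x)\neq0$. Exchanging $E$ and $F$ if necessary, we may assume that $T_{X,Y}\neq0$ at $x$, where $X,Y$ is a local frame of $E$. Since $\Lambda^3E=0$, equation \eqref{eq:ricci} can be written as
\[
R_{X,Y}\cdot h=Y\otimes\Psi_X-X\otimes\Psi_Y,\qquad\text{where}\quad\Psi_X:=\D_XZ''+T_{X,Z'}.
\]
Thus $\Psi$ is the image of $h$ under a bundle map. Suppose that $h\not\equiv0$ and that $h,Z$ vanish at $x$. Then at $x$ we have $\D h=0$, hence $\D\Psi=0$, and also $\D Z=\lambda\,\id$ with $\lambda\neq0$. It follows that $\D^2_{X,Y}Z''=\lambda T_{X,Y}=-\D^2_{Y,X}Z''$ at $x$. On the other hand, the Ricci identity at $x$ gives
\[
\D^2_{X,Y}Z''-\D^2_{Y,X}Z''=-\D_{T_{X,Y}}Z''=-\lambda T_{X,Y}.
\]
So $3\lambda T_{X,Y}=0$, a contradiction. A solution is therefore determined by $(h,Z)(x)$, and the mobility is at most $8$.

By Proposition~\ref{prop:upper}, it remains to consider $T\equiv0$, $W\equiv0$ and $C\not\equiv0$. For any solution, \eqref{eq:int} and \eqref{eq:ker} give $\D^\bW(h,Z,\lambda)=(0,0,\phi)$ for some $\lambda$ and some $L^*$-valued $1$-form $\phi$. The middle component of the exterior covariant derivative of this equation is
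\[
h(C_{X,Y})=\phi(Y)X-\phi(X)Y.
\]
As $C$ is harmonic, $C_{X,Y}=0$ for $X\in E$ and $Y\in F$. Hence $\phi=0$, and so $h(C_{X,Y})=0$ for all $X,Y$.

At a regular point with $C\neq0$, all elements of $\fs^0$ therefore annihilate a fixed non-zero real covector. In the split case we may take it in $E^*$, after exchanging $E$ and $F$ if necessary. In a suitable frame this gives $\fs^0\subseteq\bS^0(\kappa)$ for an extremal Weyl curvature $\kappa$, by the descriptions in the proof of Proposition~\ref{prop:count}. We conclude as in Proposition~\ref{prop:upper}.
\end{proof}

To attain the bound eight we start from a pencil in $\Lambda^2\bC^5$, namely one which cuts out the quintic del Pezzo fourfold from the grassmannian. The verification below does not use this interpretation.

\begin{prop}\label{prop:eight}
For both real forms with $(r,n)=(2,2)$, there is a geometry with non-zero torsion on which $(h,Z)$ can be prescribed arbitrarily at a point.
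\end{prop}

\begin{proof}
Let $D$ be the flat connection on $\bR^4$, and let $x$ be the position vector. Choose a basis $e_1,e_2,f_1,f_2$ of $\bC^4$ which is real in the split case, and has $f_i=\bar e_i$ otherwise. Consider the bivector fields
\[
\rho_1=e_1\wedge e_2+x\wedge f_1,\qquad\rho_2=f_1\wedge f_2+x\wedge e_1.
\]
Their span $\Pi$ is invariant under conjugation. Trivialise $\Lambda^4$ by $e_1\wedge e_2\wedge f_1\wedge f_2$, and put $\Delta=\det(\rho_i\wedge\rho_j)$. This is a real function with $\Delta(0)=-1$. Near the origin, $\Pi$ therefore contains exactly two lines of decomposable bivectors. They are $\Lambda^2E$ and $\Lambda^2F$, for a splitting $E\oplus F$ of the required reality type with $E=\langle e_1,e_2\rangle$ at the origin. Let $\pi$ be the projection onto $E\wedge F$ along $\Pi$. Write $D=\D^0+A$, where $\D^0$ preserves $E$ and $F$, and $A_X$ exchanges them. For functions $a_1,a_2$ we have
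\begin{equation}\label{eq:pi}
\pi D_X(a_1\rho_1+a_2\rho_2)=\pi\big(X\wedge(a_1f_1+a_2e_1)\big).
\end{equation}

\emph{The connection.} Let $\rho=a_1\rho_1+a_2\rho_2$ span $\Lambda^2E$. Let $\epsilon\in\Lambda^2E^*$ be dual to $\rho$, and put $\zeta=a_1f_1+a_2e_1$. Define $\tilde\rho,\tilde\epsilon,\tilde\zeta$ in the same way for $F$. By \eqref{eq:pi}, $A_X\cdot\rho=X'\wedge\zeta''-\zeta'\wedge X''$. A map $E\to F$ is determined by its action on $\rho$, and the map $\epsilon(u,\cdot)w$ sends $\rho$ to $u\wedge w$. Hence
\[
A_XY=\epsilon(X',Y)\zeta''-\epsilon(\zeta',Y)X''\qquad\text{for }Y\in E,
\]
and symmetrically for $Y\in F$. Put $\vartheta(Y)=\epsilon(\zeta',Y')+\tilde\epsilon(\tilde\zeta'',Y'')$. Evaluating the logarithmic derivative of $\Delta$ in the basis $\rho,\tilde\rho$ of $\Pi$ gives
\begin{equation}\label{eq:Delta}
d\log|\Delta|(X)=2\,\frac{X\wedge\zeta\wedge\tilde\rho+X\wedge\tilde\zeta\wedge\rho}{\rho\wedge\tilde\rho}=-2\vartheta(X).
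\end{equation}
In particular $\vartheta$ is real.

The torsion $A_YX-A_XY$ of $\D^0$ equals $-2\epsilon(X,Y)\zeta''\in F$ for $X,Y\in E$, and similarly lies in $E$ for $X,Y\in F$. For $X\in F$ and $Y\in E$ it equals $\vartheta(Y)X-\vartheta(X)Y$. Passing to the real connection
\[
\D_XY=\D^0_XY+\vartheta(X'')Y'+\vartheta(X')Y''
\]
removes this mixed component and leaves the other two unchanged. So $\D$ preserves $E$ and $F$ and has harmonic torsion, and it is a Weyl connection of a normal geometry. Its torsion is non-zero at the origin, where $\zeta$ is a non-zero multiple of $f_1$.

\emph{The solutions.} Let $\sigma=\sigma_0+x\wedge z$, where $\sigma_0\in\Lambda^2\bC^4$ and $z\in\bC^4$ are constant. Write $\pi\sigma=\sigma-c_1\rho_1-c_2\rho_2$, and put $w=z-c_1f_1-c_2e_1$. By \eqref{eq:pi},
\[
\D^0_X(\pi\sigma)=\pi D_X(\pi\sigma)=\pi(X\wedge w)=X\odot(w''-w'),
\]
where we identify $E\wedge F$ with $E\otimes F$. On this bundle $\D=\D^0+\vartheta$. On $\Lambda^4$ we have $\D=D+2\vartheta$, since $A_X$ is trace-free. As $L=(\Lambda^4)^{1/3}$, a $D$-parallel trivialisation $\ell$ of $L^*$ satisfies $\D\ell=-\frac23\vartheta\otimes\ell$. Now put
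\[
h=|\Delta|^{1/6}\,\ell\otimes\pi\sigma.
\]
By \eqref{eq:Delta}, the coefficient of $\vartheta\otimes h$ in $\D h$ is $-\frac13-\frac23+1=0$. So $h$ solves \eqref{eq:metric}, with $Z=|\Delta|^{1/6}\ell\otimes(w''-w')$. If $\sigma_0$ lies in the span of the $e_i\wedge f_j$, then at the origin $(h,Z)=\ell\otimes(\sigma_0,z''-z')$, which is arbitrary. Taking real parts completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~B]
If $(r,n)\neq(2,2)$, a non-flat geometry has $T\not\equiv0$ or $W\not\equiv0$ by Subsection~\ref{ss:curv}. So Propositions~\ref{prop:upper} and~\ref{prop:four} give all the bounds. Claims (1) and (3) follow from Propositions~\ref{prop:count}, \ref{prop:model} and~\ref{prop:eight}. Claim (2) follows from Example~\ref{ex:nil} and Proposition~\ref{prop:eight}, after shrinking the manifold in the latter.
\end{proof}

\subsection{Degenerate and riemannian solutions}\label{ss:app}

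We finish with two opposite situations. The first is Contatto's conjecture.

\begin{cor}\label{cor:contatto}
Consider a projective structure on a simply connected manifold of dimension $n\geq3$. If all its linear metrics are everywhere degenerate, then its mobility is at most $\frac12n(n-1)$.
\end{cor}

\begin{proof}
If the structure were locally flat, the value of a solution at a point could be prescribed arbitrarily. So it is not locally flat, and Theorem~B applies.
\end{proof}

In the presence of a positive definite solution, the torsion-free quaternionic bound drops by exactly one.

\begin{cor}
Let $g$ be a riemannian metric with holonomy in $\mathrm{Sp}(n)\mathrm{Sp}(1)$, where $n\geq2$. If its quaternionic structure is not locally flat, then the mobility is at most $2n^2-5n+4$. This bound is attained.
\end{cor}

\begin{proof}
Work at a regular point with $W\neq0$. By Proposition~\ref{prop:count}(2) and the proof of Proposition~\ref{prop:upper}, the mobility is at most $\dim\bS^0(W)$. Since $W\in(S^3E^*\otimes E)_\circ$ and $B\otimes\bC=\Lambda^2E$, we have $\partial(W\cdot h)=0$ for every $h$. As $\ker\partial\cap\im\delta=0$, it follows that $\bS^0(W)=\{h\mid W\cdot h=0\}$.

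Using $g$, we may thus view $W$ as a symmetric $4$-linear form on $E$. Likewise $\bS^0(W)$ becomes the space of self-adjoint quaternion-linear maps $A$ which can be moved from any argument of $W$ to any other. For two such maps,
\[
W(AA'u_1,u_2,u_3,u_4)=W(u_1,Au_2,A'u_3,u_4)=W(A'Au_1,u_2,u_3,u_4).
\]
These maps preserve the kernel of $W$, which has quaternionic dimension $k\leq n-1$. By the last display they commute on its orthogonal complement, and so are simultaneously diagonalisable there. Hence
\[
\dim\bS^0(W)\leq k(2k-1)+n-k\leq2n^2-5n+4.
\]
The product of $\bH^{n-1}$ with a non-flat hyperk\"ahler $4$-manifold has $W=R\not\equiv0$. It has $\beta_{n-1}+1=2n^2-5n+4$ independent parallel hermitian forms, so it attains the bound.
\end{proof}

\end{document}
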